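\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\cat}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Elementary proofs of the stability theorems for the catenoid in $\rr^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tam and Zhou showed that a complete $\frac2n$-stable minimal hypersurface in $\rr^{n+1}$, $n\ge3$, whose curvature satisfies an integral decay condition, is a hyperplane or a catenoid. We give a short proof which starts from Simons' identity and needs neither the do Carmo--Dajczer classification nor unique continuation. The catenoid is found by solving one linear ordinary differential equation. We also prove their theorem that the catenoid has index one by a direct integration by parts.
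\end{abstract}

\section{Introduction}

Among nonflat minimal hypersurfaces, the catenoids are those with the full symmetry of rotation about an axis. In $\rr^{n+1}$ with $n\ge3$ they can also be recognized by a stability inequality. Our aim is to explain this with as few tools as possible. We begin with the definitions.

Throughout, $n\ge3$ and $x:M^n\to\rr^{n+1}$ is a minimal immersion of a connected manifold, with second fundamental form $A$. The {\it index} of $M$ is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which
\[
Q(f)=\int_M\left(|\nabla f|^2-|A|^2f^2\right)
\]
is negative definite. As in \cite{tz}, we call $M$ {\it $\frac2n$-stable} if
\begin{equation}\label{stable}
\int_M\left(|\nabla f|^2-\alpha|A|^2f^2\right)\ge0,\qquad \alpha=\frac{n-2}{n},
\end{equation}
for all smooth $f$ with compact support, and hence for all Lipschitz $f$ with compact support. Later papers call this $\frac{n-2}n$-stability.

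Tam and Zhou \cite{tz} proved that a complete $\frac2n$-stable $M$ is a hyperplane or a catenoid if the integral of $|A|^{2\alpha}$ over annuli of radii $R$ and $2R$ is $o(R^2)$. See Theorem \ref{main} for the exact statement, and \cite{cz,pv,hlw} for related characterizations. Their proof computes the remainder in Simons' inequality as three sums of squares and shows by a cutoff argument that it vanishes. The local characterization of rotation hypersurfaces by do Carmo and Dajczer \cite[Corollary 4.4]{dcd} then gives a piece of a catenoid, and unique continuation gives the rest. The variant in \cite[Lemma 6.1]{hlw} ends with the same two results.

We keep from \cite{tz} the plan of testing stability with $|A|^\alpha$, and the final covering argument. The proof is simpler in three places.
\begin{itemize}
\item No classification theorem is needed. One exterior derivative of the Weingarten equation shows that the position vector satisfies $\partial_sx=\kappa(s)x+b(s)$, with $\kappa$ a scalar. The solution of this linear equation is the parametrization of the catenoid. This is the main point.
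\item The remainder in Simons' inequality is never computed. We need only the equality cases of the two Cauchy--Schwarz inequalities of Schoen, Simon and Yau \cite{ssy}.
\item Unique continuation is not needed. A catenoid has no flat points, so the local argument applies again at the edge of any catenoidal piece of $M$.
\end{itemize}
Apart from textbook differential geometry, the only result quoted is Simons' identity. In particular, no elliptic theory is used.

The statement of our local result, Lemma \ref{local}, is that of do Carmo and Dajczer; see also Blair \cite{blair} for $n\ge4$. The observation that a multiple principal curvature is constant along its leaves, and that these are spherical, is classical; see \cite{otsuki}. To avoid the zeros of $A$ we truncate $|A|^\alpha$, as in Bellettini \cite{bel} and Hong, Li and Wang \cite{hlw}.

Tam and Zhou also proved that the catenoid has index one, using reflections and the nodal set of a second eigenfunction. A converse was recently obtained by Chodosh and Gianocca \cite{cg}. B\'erard and S\'a Earp \cite{bs1,bs2} treat the index by expanding eigenfunctions in spherical harmonics, and the relevant Jacobi fields are listed in \cite{kp}. Theorem \ref{index} reduces this approach to one integration by parts, with no eigenfunctions of the Jacobi operator: $Q(f)\ge0$ whenever $f$ has mean zero on the waist. The proof of Theorem \ref{main} does not depend on it.

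In \S2 we describe the catenoid and find its index. In \S3 we treat the equality case of Simons' inequality. In \S4 we show that stability and decay force this equality.

\section{Catenoids and their index}

Consider a rotation hypersurface
\begin{equation}\label{rot}
x(s,\omega)=(r(s)\omega,z(s)),\qquad \omega\in\sph,\quad r>0,\quad r'^2+z'^2=1.
\end{equation}
With respect to the normal $(z'\omega,-r')$, its principal curvatures are $z'/r$, taken $n-1$ times, and the number $\mu$ defined by $(z'',-r'')=\mu(r',z')$. So it is minimal exactly when
\begin{equation}\label{ode}
r''=(n-1)\frac{z'^2}{r},\qquad z''=-(n-1)\frac{r'z'}{r}.
\end{equation}
The second equation says that $r^{n-1}z'$ is constant. This constant is zero exactly when the hypersurface is flat.

\begin{defn}
A {\it catenoid} is a hypersurface congruent to (\ref{rot}), where $(r,z)$ is a maximal unit speed solution of (\ref{ode}) with $z'\ne0$.
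\end{defn}

After a dilation and a reflection we have $r^{n-1}z'=1$, and then
\begin{equation}\label{normal}
r'^2=1-r^{2-2n},\qquad r''=(n-1)r^{1-2n},\qquad |A|^2=n(n-1)r^{-2n}.
\end{equation}
Thus $(dr/dz)^2=r^{2n-2}-1$, which is the profile used in \cite{tz}.

\begin{prop}\label{basic}
{\rm(i)} A catenoid is a properly embedded copy of $\rr\times\sph$ on which $|A|>0$.

{\rm(ii)} Two catenoids with a nonempty open piece in common are equal.
\end{prop}

\begin{proof}
(i) By (\ref{normal}), $|A|>0$ and $r\ge1$. As the profile has unit speed, it is defined for all $s\in\rr$. The function $r$ is convex, and $r''$ has a positive lower bound wherever $r$ is bounded, so $r\to\infty$ at both ends. Since $z$ is strictly monotone, (\ref{rot}) is a proper embedding.

(ii) The spheres $\{s=\mathrm{const}\}$ are the integral manifolds of the $(n-1)$-dimensional eigenspace of $A$, and a piece of one of them determines the axis. Hence an open piece of the catenoid determines the axis and an arc of the profile. By uniqueness for (\ref{ode}), it determines the whole profile.
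\end{proof}

The proof also shows that $r'$ has exactly one zero, which is simple. We place it at $s=0$.

\begin{thm}\label{index}
A catenoid in $\rr^{n+1}$, $n\ge3$, is $\frac2n$-stable and has index one.
\end{thm}

\begin{proof}
Put $L=\Delta+|A|^2$. For smooth $v$ and $h\in C_0^\infty$, integration by parts gives
\begin{equation}\label{parts}
Q(vh)=\int\left(v^2|\nabla h|^2-h^2vLv\right).
\end{equation}
The metric is $ds^2+r^2g_{\sph}$, so $\Delta v=v''+(n-1)r'v'/r$ when $v=v(s)$. From (\ref{normal}) we get $\Delta r^k=k(k+n-2)r^{k-2}-k(k-1)r^{k-2n}$ and $\Delta r'=-|A|^2r'$. Therefore
\[
Lr^{2-n}=\frac2n|A|^2r^{2-n},\qquad Lr^{1-n}=\frac{n-1}{r^2}\,r^{1-n},\qquad Lr'=0.
\]

With $v=r^{2-n}$, formula (\ref{parts}) reads
\[
Q(vh)+\frac2n\int|A|^2(vh)^2=\int_{\rr\times\sph}|\nabla h|^2r^{3-n}\,ds\,d\omega .
\]
This proves (\ref{stable}). Take $h=\chi(s/R)$, where $\chi\in C_0^\infty(\rr)$ equals $1$ on $[-1,1]$. The right side is $O(1/R)$ because $r^{3-n}\le1$. So $Q(vh)<0$ for large $R$, and the index is at least one.

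Now let $f\in C_0^\infty$ satisfy the single linear condition $\int_{\sph}f(0,\omega)\,d\omega=0$. Let $f_0(s)$ be the mean of $f(s,\cdot)$ and let $f_1=f-f_0$. Since $f_0(0)=0$, we can write $f_0=r'h_0$ and $f_1=r^{1-n}h_1$ with $h_0,h_1\in C_0^\infty$. The functions $f_1$, $\partial_sf_1$ and $h_1$ have mean zero on every sphere $\{s=\mathrm{const}\}$. Hence $Q(f)=Q(f_0)+Q(f_1)$, and by (\ref{parts}),
\[
Q(f)=\int r'^2|\nabla h_0|^2+\int r^{2-2n}\left(|\nabla h_1|^2-\frac{n-1}{r^2}h_1^2\right)\ge0 .
\]
The last step is the Poincar\'e inequality on the $(n-1)$-sphere of radius $r$, whose first nonzero eigenvalue is $(n-1)/r^2$. So the index is at most one.
\end{proof}

\section{Simons' identity and catenoids}

We return to an arbitrary minimal immersion $x:M^n\to\rr^{n+1}$. Simons' identity \cite{simons,ssy} states that
\[
\tfrac12\Delta|A|^2=|\nabla A|^2-|A|^4 .
\]
Put $u=|A|^\alpha$. On the open set $\Omega=\{|A|>0\}$ this function is smooth, and the chain rule gives
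\begin{equation}\label{P}
P:=\Delta u+\alpha|A|^2u=\alpha|A|^{\alpha-2}\left(|\nabla A|^2-\left(1+\tfrac2n\right)|\nabla|A||^2\right).
\end{equation}
A unit normal will be needed only locally, so $M$ need not be two-sided.

\begin{lem}\label{kato}
We have $P\ge0$ on $\Omega$. If $P\equiv0$ on $\Omega$, then at each point of $\Omega$ the principal curvatures are $\lambda,\dots,\lambda,(1-n)\lambda$ for some $\lambda\ne0$.
\end{lem}

\begin{proof}
At a point of $\Omega$ take an orthonormal frame in which $A$ is diagonal, with entries $\lambda_i$. The components $h_{ijk}$ of $\nabla A$ are totally symmetric by the Codazzi equation. For each $k$ we have $|A|\nabla_k|A|=\sum_i\lambda_ih_{iik}$ and, by minimality, $h_{kkk}=-\sum_{i\ne k}h_{iik}$. Applying Cauchy--Schwarz to these two sums, we obtain
\begin{equation}\label{cs}
(\nabla_k|A|)^2\le\sum_ih_{iik}^2\le n\sum_{i\ne k}h_{iik}^2 .
\end{equation}
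Hence
\[
\left(1+\tfrac2n\right)|\nabla|A||^2\le\sum_k\Big(h_{kkk}^2+3\sum_{i\ne k}h_{iik}^2\Big)\le|\nabla A|^2,
\]
that is, $P\ge0$.

Suppose $P\equiv0$, so that both inequalities in (\ref{cs}) are equalities. If $\nabla_k|A|\ne0$, the first makes $(\lambda_i)_i$ a multiple of $(h_{iik})_i$, and the second makes the $h_{iik}$ with $i\ne k$ equal. So $n-1$ principal curvatures agree wherever $\nabla|A|\ne0$. Such points are dense in $\Omega$, since $\Delta u=-\alpha|A|^2u<0$. The lemma follows by continuity and minimality.
\end{proof}

The next lemma produces the catenoid.

\begin{lem}\label{local}
Suppose that near $p\in M$ the principal curvatures are $\lambda,\dots,\lambda,(1-n)\lambda$ with $\lambda\ne0$. Then $x$ maps a neighborhood of $p$ into a catenoid.
\end{lem}

\begin{proof}
We work near $p$ and identify $M$ with its image. Let $\nu$ be a unit normal. Since $(1-n)\lambda$ is the only simple eigenvalue of $d\nu$, it is smooth and has a smooth unit eigenvector $e$. Regard $x,\nu,e$ as $\rr^{n+1}$-valued functions and put $\theta=\langle dx,e\rangle$. The hypothesis is
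\begin{equation}\label{wein}
d\nu=\lambda\,(dx-n\,\theta\,e).
\end{equation}
Its exterior derivative is
\begin{equation}\label{cod}
d\lambda\wedge(dx-n\,\theta\,e)+n\lambda\,\theta\wedge de=n\lambda\,d\theta\;e .
\end{equation}
For tangent vectors $X,Y\perp e$, this says that $X(\lambda)Y-Y(\lambda)X$ is parallel to $e$, hence zero. As $n\ge3$, we may take $Y$ independent of a given $X\neq0$. So $X(\lambda)=0$ for all $X\perp e$, that is, $d\lambda\wedge\theta=0$. The inner product of (\ref{cod}) with $e$ now gives $d\theta=0$.

Write $\theta=ds$ with $s(p)=0$. The flow of $e$ identifies a neighborhood of $p$ with $I\times\Sigma$, where $\Sigma$ is a connected piece of $\{s=0\}$ and $s$ is the coordinate on the interval $I$. Then $\partial_sx=e$, the level sets of $s$ are orthogonal to $e$, and $\lambda=\lambda(s)$. Equation (\ref{cod}) becomes $ds\wedge(de-\kappa\,dx)=0$, where $\kappa(s)=-\lambda'/(n\lambda)$. Thus $de=\kappa\,dx$ along each level set, and also $d\nu=\lambda\,dx$ there by (\ref{wein}). Integrating along the level sets, we find vectors $a(s)$, $b(s)$ with
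\begin{equation}\label{linear}
\nu=\lambda(s)\,x+a(s),\qquad \partial_sx=e=\kappa(s)\,x+b(s).
\end{equation}

Since $|\nu|=1$, the first equation puts $\Sigma$ in a round $n$-sphere. The nonzero vector $\lambda e-\kappa\nu=\lambda b-\kappa a$ is constant on $\Sigma$ and normal to it, so $\Sigma$ also lies in a hyperplane. After a rigid motion, therefore, $\Sigma=\{(r_0\omega,0):\omega\in U\}$ with $r_0>0$ and $U$ open in $\sph$. Solving the second equation of (\ref{linear}) with these initial values gives
\[
x(s,\omega)=(r(s)\omega,0)+c(s),\qquad r(s)=r_0\exp\int_0^s\kappa,
\]
where $c'=\kappa c+b$ and $c(0)=0$.

Finally, $\partial_sx=(r'\omega,0)+c'(s)$ is orthogonal to the level sets. So $c'(s)$ is orthogonal to $T_\omega\sph\times\{0\}$ for every $\omega\in U$. These spaces span $\rr^n\times\{0\}$, and hence $c(s)=(0,z(s))$. Thus $x$ has the form (\ref{rot}). Being minimal and nonflat, it parametrizes part of a catenoid.
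\end{proof}

\begin{thm}\label{equality}
If $M$ is complete and nonflat, and $P\equiv0$ on $\Omega$, then $x$ is an isometry of $M$ onto a catenoid.
\end{thm}

\begin{proof}
By the two lemmas, each point of $\Omega$ has a neighborhood which is mapped into a catenoid. Fix one such catenoid $\cat$, and let $W\ne\emptyset$ be the interior of $x^{-1}(\cat)$. On $W$ we have $|A|=|A_{\cat}|\circ x$.

Let $p\in\overline W$. By continuity and Proposition \ref{basic}(i), $x(p)\in\cat$ and $|A|(p)=|A_{\cat}|(x(p))>0$. So an open neighborhood $V$ of $p$ is mapped into a catenoid $\cat'$. The nonempty set $x(V\cap W)$ is open in both catenoids, so $\cat'=\cat$ by Proposition \ref{basic}(ii), and $p\in W$.

Hence $W=M$, and $x:M\to\cat$ is a local isometry. It is a covering because $M$ is complete, and it has one sheet because $\rr\times\sph$ is simply connected.
\end{proof}

\section{$\frac2n$-stable hypersurfaces and catenoids}

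Let $\rho:M\to\rr$ be a Lipschitz function with $|\nabla\rho|\le1$ almost everywhere, such that every $B(R)=\{\rho<R\}$ has compact closure. One may take the intrinsic distance from a point when $M$ is complete, or $|x|$ when the immersion is proper. The following is \cite[Theorem 4.1]{tz}.

\begin{thm}\label{main}
Suppose that the minimal immersion $x:M^n\to\rr^{n+1}$, $n\ge3$, is complete and $\frac2n$-stable, and that
\begin{equation}\label{decay}
\lim_{R\to\infty}\frac1{R^2}\int_{B(2R)\setminus B(R)}|A|^{\frac{2(n-2)}n}=0 .
\end{equation}
Then $M$ is a hyperplane or a catenoid.
\end{thm}

\begin{proof}
If $A\equiv0$, then $M$ is a hyperplane. Otherwise, by Theorem \ref{equality}, it suffices to show that $P\equiv0$ on $\Omega$.

For $\epsilon>0$, the function $w=\max(u-\epsilon,0)$ is locally Lipschitz and supported in $\Omega$. Let $\eta$ be Lipschitz with compact support. Almost everywhere on $\Omega$,
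\[
|\nabla(\eta w)|^2=w^2|\nabla\eta|^2+\langle\nabla(\eta^2w),\nabla u\rangle .
\]
Put $f=\eta w$ in (\ref{stable}) and integrate by parts in $\Omega$. Since $w^2=w(u-\epsilon)$, we get
\[
\int_\Omega\eta^2wP\le\int_Mw^2|\nabla\eta|^2+\alpha\epsilon\int_M\eta^2|A|^2w .
\]
As $\epsilon\downarrow0$ we have $w\uparrow u$, and the last term tends to zero. Since $P\ge0$, monotone convergence gives
\begin{equation}\label{cacc}
\int_\Omega\eta^2uP\le\int_Mu^2|\nabla\eta|^2 .
\end{equation}
Take $\eta=\eta_R=\min\{1,\max\{2-\rho/R,0\}\}$. Then
\[
\int_{\Omega\cap B(R)}uP\le\frac1{R^2}\int_{B(2R)\setminus B(R)}u^2 ,
\]
and the right side tends to zero by (\ref{decay}). Hence $P\equiv0$ on $\Omega$.
\end{proof}

\begin{rem}
The usual averaging of cutoffs shows that a finite lower limit in (\ref{decay}) is enough. Choose radii with $R_{j+1}\ge2R_j>0$ at which the quantity in (\ref{decay}) is at most $K$. For $\eta=\frac1m\sum_{j=m+1}^{2m}\eta_{R_j}$ the annuli involved are disjoint, so (\ref{cacc}) gives $\int_{\Omega\cap B(R_m)}uP\le K/m$. Now let $m\to\infty$.
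\end{rem}

\end{document}
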